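\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\wvphi}{\widehat{\varphi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title{Weyl groups, traces and torsion free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Everitt and Howlett on torsion free
subgroups of explicit index in Coxeter groups built from a Weyl group. One
condition, that a certain involution has negative trace, replaces their case
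by case analysis. As by-products, a hypothesis can be dropped and the volume
of their hyperbolic $8$-manifold can be divided by four.
\end{abstract}

\section*{Introduction}

A Weyl group $W$ of rank $n$ acts on its root lattice $L$, and so on the
finite vector space $L/2L$. Everitt and Howlett \cite{EH} used this action to
find torsion free subgroups in the Coxeter groups obtained by attaching $m$
new nodes, along edges labelled $4$, to suitable nodes of the symbol of $W$.
They first construct a normal subgroup of index $2^{mn+\ell}|W|$, where
$0\leq\ell\leq m$ depends on the nodes chosen. They then enlarge it, without
introducing torsion, by a cyclic group whose order is the $2$-part of the
Coxeter number of $W$. The purpose of this paper is to prove these results
more simply.

Their motivation was the Siegel problem, which asks for the smallest volume of
a hyperbolic manifold in each dimension. It was solved in dimension $4$ by
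Ratcliffe and Tschantz \cite{RT00}, and in dimension $6$ by Everitt, Ratcliffe
and Tschantz \cite{ERT05,ERT12}. The examples in \cite{ERT05} are quotients by
free actions of $\Z/8$, found by a computer search. The construction of
\cite{EH} comes within a factor of two of the minimum in both dimensions, and
applies to infinitely many Coxeter groups.

The proof in \cite{EH}, which is the only one we know of, works through the
Weyl groups one type at a time. It computes a vector for every node, tabulates
linear dependences among the images of these vectors, and finds kernels and
images of operators built from a Coxeter element. It then uses Richardson's
classification of involutions \cite{Richardson} to follow their conjugacy
classes into a finite quotient. Two observations make all of this unnecessary.
The first is that the map to the finite quotient factors through a wreath
product, where the involutions are visible at once
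(Lemma~\ref{lem:involution}). The second is that a count of Jordan blocks
produces an element avoiding them, whenever a certain trace is negative
(Lemma~\ref{lem:trace}). The only information about individual types still
needed is the shape of the finite Coxeter symbols and the parity of the
exponents.

The homomorphism $\wvphi$, the notion of admissibility, and the plan of
adjoining a cyclic $2$-group by controlling its one involution all come from
\cite{EH}, as does the operator $\alpha$ of Lemma~\ref{lem:trace}. None of the
results of that paper is assumed. Our wreath product is suggested by the
semidirect product decompositions of Coxeter groups in \cite{Gal,BD}.
Geometrically, $\wvphi$ is a symmetric colouring of a right-angled polytope,
and the independence argument in Theorem~\ref{thm:normal} is the usual test
for a colouring to give a manifold \cite{Vesnin,DJ,KS}.

Section~\ref{sec:prelim} recalls the standard facts that we use, and
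\S\ref{sec:lattices} has two lemmas on lattices. The main results are
Theorem~\ref{thm:normal}, which contains both theorems of \cite[\S3]{EH}, and
Theorem~\ref{thm:extended} with Corollary~\ref{cor:cases}, which contain both
theorems of \cite[\S4]{EH}. The manifolds are in \S\ref{sec:manifolds}.

\section{Preliminaries on reflection groups}\label{sec:prelim}

See \cite{Bourbaki,Humphreys} for the material in this section. A
\emph{lattice} is a finitely generated free Abelian group $M$. We write $M/2$
for the $\F_2$-space $M/2M$, $\ov v$ for the image in it of $v\in M$, and
$M^z$ for the sublattice fixed by an automorphism $z$.

\subsection{Coxeter groups and their torsion}\label{sub:coxeter}

Let $W(\Gamma)$ be the Coxeter group with symbol $\Gamma$. The nodes of a full
subsymbol $\Delta\subset\Gamma$ generate the \emph{visible} subgroup
$W(\Delta)$, which is the direct product of the groups of the components of
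$\Delta$. The following is due to Tits; see \cite[V, \S4, Exercise 2]{Bourbaki}
or \cite[Proposition 1.3]{BH}.

\begin{theorem}\label{thm:tits}
In a Coxeter group, every element of finite order has a conjugate lying in a
finite visible subgroup.
\end{theorem}

Suppose that $\Delta$ is connected, that $W(\Delta)$ is finite, and that
$\Delta$ has an end node $t$ whose edge is labelled $4$. By the classification
of finite Coxeter groups, $\Delta$ has type $B_{k+1}$: it is a path
$t,a_1,\ldots,a_k$ with no other labelled edge. Its group consists of the
signed permutations of $k+1$ letters. Killing $t$ maps it onto the symmetric
group $\langle a_1,\ldots,a_k\rangle$, and the kernel is the elementary
Abelian $2$-group with basis the \emph{sign changes}
\begin{equation}\label{eq:signs}
(a_j\cdots a_1)\,t\,(a_j\cdots a_1)^{-1},\qquad 0\leq j\leq k.
\end{equation}
With $k=0$ this description also covers $\Delta=\{t\}$.

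\subsection{Weyl groups}\label{sub:weyl}

Throughout, $W=W(\Psi)$ is an irreducible Weyl group of rank $n$, with simple
roots $x_s$ $(s\in\Psi)$ forming a basis of the root lattice $L$. As in
\cite{EH}, the symbol $B_n$ is given just one long simple root, and in types
$A,D,E$ all roots count as short. The generators act by
\[
s(v)=v-\langle x_s,v\rangle x_s,\qquad\text{where }
\langle x_s,v\rangle=2(x_s,v)/(x_s,x_s)\in\Z\text{ for }v\in L.
\]
The symbol $\Psi$ is a tree with at most one labelled edge, and an unlabelled
edge joins roots of equal length. Moreover,
\begin{equation}\label{eq:step}
b(x_a)=x_a+x_b\quad\text{if $a,b$ are adjacent and $x_b$ is at least as long
as $x_a$.}
\end{equation}

A Coxeter element $\xi$ is a product of all the generators, each taken once.
Its order is the Coxeter number $h$, and its eigenvalues are
$\exp(2\pi\sqrt{-1}\,m_j/h)$, where $m_1,\ldots,m_n$ are the exponents. Also
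$|W|=\prod(m_j+1)$. When $h$ is even, the exponents are all odd with three
exceptions: $A_n$ ($n$ odd) has $(n-1)/2$ even exponents, $D_n$ ($n$ odd) has
one, and $E_6$ has two \cite[Plates I--IX]{Bourbaki}. The odd exponents are
always in the majority, so that
\begin{equation}\label{eq:trace}
\tr\xi^{h/2}=\sum_{j=1}^n(-1)^{m_j}<0\qquad\text{whenever $h$ is even.}
\end{equation}

\section{Two results on lattices}\label{sec:lattices}

For $s\in\Psi$, let $u_s$ be the primitive vector of $L$ that is orthogonal to
all the simple roots other than $x_s$ and has
$c_s:=\langle x_s,u_s\rangle>0$. It is fixed by every generator except $s$. An
\emph{$A$-path from $s$} is a path of distinct nodes $s=a_1,\ldots,a_k$ in
$\Psi$ with no labelled edge. Along such a path, (\ref{eq:step}) and induction
on $j$ give
\begin{equation}\label{eq:path}
a_j\cdots a_1(u_s)=u_s-c_s(x_{a_1}+\cdots+x_{a_j}).
\end{equation}
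Call the path \emph{independent} if the $k+1$ vectors
$a_j\cdots a_1(\ov u_s)$, $0\leq j\leq k$, are linearly independent in $L/2$.
Following \cite{EH}, the pair $(\Psi,s)$ is \emph{admissible} if $x_s$ is
short and every $A$-path from $s$ with $k$ odd is independent. It is
\emph{specially admissible} if this also holds for $k$ even.

\begin{lemma}\label{lem:orbit}
Suppose that either
\begin{enumerate}
\item[(a)] $(\Psi,s)$ is admissible, $M=\Z\oplus L$ with $W$ acting trivially
on $\Z$, and $e=(1,u_s)$; or
\item[(b)] $(\Psi,s)$ is specially admissible, $M=L$ and $e=u_s$.
\end{enumerate}
Then for every $A$-path from $s$, the vectors $a_j\cdots a_1(\ov e)$,
$0\leq j\leq k$, are linearly independent in $M/2$. Moreover, the $W$-orbit of
$\ov e$ spans $M/2$.
\end{lemma}

\begin{proof}
The path with $k=1$ is independent, so $s(\ov u_s)\neq\ov u_s$ and $c_s$ is
odd. By (\ref{eq:path}),
\[
a_j\cdots a_1(\ov e)=\ov e+\ov x_{a_1}+\cdots+\ov x_{a_j}.
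\]
In case (a) these vectors are independent because the $\ov x_{a_j}$ are
independent in $L/2$ and $\ov e\notin L/2$. In case (b) they are independent
by definition.

The span of the orbit is $W$-invariant and contains $\ov e+s(\ov e)=\ov x_s$.
Since $x_s$ is short, the simple roots never get shorter along a path leading
away from $s$. By (\ref{eq:step}) the span therefore contains every $\ov x_a$,
and these together with $\ov e$ span $M/2$.
\end{proof}

The second lemma holds for any lattice $L$. We allow $r=2^0=1$.

\begin{lemma}\label{lem:trace}
Let $r$ be a power of $2$, and let $g$ be an automorphism of $L$ such that
$z=g^r$ is an involution with $\tr z<0$. Put $\alpha=1+g+\cdots+g^{r-1}$. Then
there is a $u\in L$ with
\[
(1+z)\alpha u\in 2L\qquad\text{and}\qquad \alpha u\notin L^z+2L.
\]
\end{lemma}

\begin{proof}
Let $L_+=L^z$ and $L_-=L/L_+$. These are lattices on which $g$ acts, with $z$
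acting as $+1$ and $-1$ respectively. Their ranks satisfy $n_+<n_-$, as
$\tr z=n_+-n_-$.

Modulo $2$, the operator $\nu=1+g$ has $\nu^{r-1}=\alpha$ and $\nu^r=1+z$,
since $r$ is a power of $2$. So on each of $L_\pm/2$ it is nilpotent with
Jordan blocks of size at most $r$, and the rank of $\alpha$ is the number of
blocks of size exactly $r$. On $L_+/2$ this rank is at most $n_+/r$.

On $L_-$ we have $\alpha(1-g)=1-z=2$. If $v,w\in L_-$ satisfy $(1-g)v=2w$,
then applying $\alpha$ gives $v=\alpha w$. Thus $\ker\nu\subset\im\nu^{r-1}$
on $L_-/2$. Every block there has size $r$, and $\alpha$ has rank $n_-/r$.

Now compare the two composites
\[
L/2\xrightarrow{\ 1+z\ }L_+/2\xrightarrow{\ \alpha\ }L_+/2,
\qquad\qquad
L/2\twoheadrightarrow L_-/2\xrightarrow{\ \alpha\ }L_-/2.
\]
The first has rank at most $n_+/r$, and the second has the larger rank
$n_-/r$. Hence some $\ov u$ is killed by the first but not by the second, and
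this $u$ has the two properties required.
\end{proof}

\section{Normal torsion free subgroups}\label{sec:normal}

Fix $m\geq1$ and $0\leq\ell\leq m$. Let $s_1,\ldots,s_m$ be nodes of $\Psi$
such that every $(\Psi,s_i)$ is admissible, and those with $i>\ell$ are
specially admissible. From now on,
\begin{equation}
\begin{gathered}
\text{$\Gamma$ is the symbol $\Psi$ together with new nodes $t_1,\ldots,t_m$,}\\
\text{where $t_i$ is joined only to $s_i$, by an edge labelled $4$.}
\end{gathered}\tag{$\dagger$}
\end{equation}
Let $(M_i,e_i)$ be the lattice and vector of Lemma~\ref{lem:orbit} for the
node $s_i$, using (a) when $i\leq\ell$ and (b) when $i>\ell$. Put
$M=M_1\oplus\cdots\oplus M_m$, of rank $mn+\ell$, and
\[
G=M/2\rtimes W\;\cong\;(\Z/2)^\ell\times\bigl((L/2)^m\rtimes W\bigr),
\]
with multiplication $(v,w)(v',w')=(v+w(v'),ww')$.

We map $W(\Gamma)$ to $G$ in two steps. Let $\Omega\subset M$ be the union of
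the $W$-orbits of the $e_i$, taken \emph{before} reduction modulo $2$. The
subsets of $\Omega$ form an elementary Abelian $2$-group $\PP$ under symmetric
difference, and $W$ acts on it. Define
\[
\psi:W(\Gamma)\to\PP\rtimes W,\qquad
\psi(s)=(\varnothing,s)\ \ (s\in\Psi),\qquad \psi(t_i)=(\{e_i\},1).
\]
To check the relations, note that the $\psi(t_i)$ are commuting involutions.
If $s\neq s_i$ then $s$ fixes $e_i$, so $\psi(s)$ commutes with $\psi(t_i)$.
Finally $(\psi(s_i)\psi(t_i))^2$ lies in $\PP$, so its square is trivial.

Follow $\psi$ by the homomorphism $(F,w)\mapsto(\sum_{x\in F}\ov x,\,w)$. The
result is
\[
\wvphi:W(\Gamma)\to G,\qquad \wvphi(s)=(0,s),\qquad\wvphi(t_i)=(\ov e_i,1).
\]
This is the map $\wvphi$ of \cite[\S3]{EH}, called $\varphi$ there when
$\ell=0$. The factor $(\Z/2)^\ell$ counts the occurrences of
$t_1,\ldots,t_\ell$ in a word modulo $2$. The space written $\Lambda_i/2$ in
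\cite{EH} is the span of the orbit of $\ov u_{s_i}$, which is $L/2$ by
Lemma~\ref{lem:orbit}.

\begin{theorem}\label{thm:normal}
The homomorphism $\wvphi$ is surjective. Its kernel is a torsion free subgroup
of $W(\Gamma)$ of index
\[
2^{mn+\ell}\prod_{j=1}^n(m_j+1).
\]
\end{theorem}

\begin{proof}
The image contains $W$ and the $\ov e_i$, hence also their $W$-orbits, and
these span $M/2$ by Lemma~\ref{lem:orbit}. So $\wvphi$ is onto and the index
is $|G|$.

Let $y\in\ker\wvphi$ have finite order. By Theorem~\ref{thm:tits} we may
assume that $y$ lies in a finite visible subgroup $W(\Delta)$. By
\S\ref{sub:coxeter}, each component of $\Delta$ either lies in $\Psi$, or
consists of one $t_i$ followed by a possibly empty $A$-path $a_1,\ldots,a_k$
from $s_i$. The $W$-coordinate of $\wvphi$ is the retraction that kills the
$t_i$. As $y$ is in its kernel, $y$ is a product of distinct sign changes
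(\ref{eq:signs}) from the components of the second kind.

The sign changes of the component containing $t_i$ are sent by $\wvphi$ to the
vectors $a_j\cdots a_1(\ov e_i)$ in $M_i/2$. These are independent by
Lemma~\ref{lem:orbit}, and different components give different summands
$M_i/2$. So $\wvphi(y)=1$ forces the product to be empty, and $y=1$.
\end{proof}

\section{Larger torsion free subgroups}\label{sec:extended}

To enlarge $\ker\wvphi$ we need to know where the involutions of $W(\Gamma)$
go. The factorization through $\psi$ tells us enough.

\begin{lemma}\label{lem:involution}
If $y\in W(\Gamma)$ is an involution, then $\wvphi(y)=(\ov v,z)$ for some
$z\in W$ and $v\in M^z$.
\end{lemma}

\begin{proof}
Write $\psi(y)=(F,z)$. Squaring shows that $F$ and $z(F)$ have empty symmetric
difference. So $z$ permutes $F$, and fixes $v=\sum_{x\in F}x\in M$.
\end{proof}

\begin{theorem}\label{thm:extended}
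Let $g\in W$ have order $2^p$ with $p\geq1$, and suppose that the involution
$g^{2^{p-1}}$ has negative trace on $L$. Then there is a
$\mathbf u\in(L/2)^m\subset M/2$ such that $\zeta=(\mathbf u,g)\in G$ has
order $2^p$, and $\wvphi^{-1}\langle\zeta\rangle$ is a torsion free subgroup
of $W(\Gamma)$ of index
\[
2^{mn+\ell-p}\prod_{j=1}^n(m_j+1).
\]
\end{theorem}

\begin{proof}
Put $r=2^{p-1}$ and $z=g^r$, and take $\alpha$ and $u$ from
Lemma~\ref{lem:trace}. Identify $L$ with its copy in $M_1$, which is a direct
summand of $M$ as a $W$-module, and let $\zeta=(\ov u,g)$. Then
\[
\zeta^r=(\alpha\ov u,z)\neq1,\qquad \zeta^{2r}=((1+z)\alpha\ov u,1)=1.
\]
So $\zeta$ has order $2^p$, and the index follows from
Theorem~\ref{thm:normal}.

Suppose that $\wvphi^{-1}\langle\zeta\rangle$ has a non-trivial finite
subgroup. As $\ker\wvphi$ is torsion free, this subgroup embeds in
$\langle\zeta\rangle$. It therefore contains an involution mapping to
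$\zeta^r$, the only involution of $\langle\zeta\rangle$. Now
Lemma~\ref{lem:involution} gives $\alpha u\in M^z+2M$. Projecting to the
summand $L$ gives $\alpha u\in L^z+2L$, contrary to the choice of $u$.
\end{proof}

\begin{corollary}\label{cor:cases}
The conclusions of Theorem~\ref{thm:extended} hold in each of the following
cases, where $\xi$ is any Coxeter element of $W$.
\begin{enumerate}
\item[(i)] $h=2^pq$ with $p\geq 1$ and $q$ odd, and $g=\xi^q$.
\item[(ii)] $h$ is even, $p=1$ and $g=\xi^{h/2}$.
\item[(iii)] $\Psi=E_6$, $p=3$, and $g$ is a Coxeter element of a visible
$W(D_5)$.
\item[(iv)] $\Psi=E_8$, $p=3$, and $g$ is any element with $g^4=-1$. Such
elements exist.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) the involution is $\xi^{h/2}$, and (\ref{eq:trace}) applies.
In (iii), $D_5$ has Coxeter number $8$ and exponents $1,3,4,5,7$, and $g$
fixes the line orthogonal to the roots of $D_5$. So $g$ has order $8$ and
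$\tr g^4=-4+1+1=-2$. In (iv) the trace is $-8$. For existence, recall that
$W(E_8)$ contains $W(D_8)$, the group of signed permutations of an orthonormal
basis $\epsilon_1,\ldots,\epsilon_8$ with an even number of minus signs. Take
\[
g:\quad\epsilon_1\mapsto\epsilon_2\mapsto\epsilon_3\mapsto\epsilon_4\mapsto-\epsilon_1,
\qquad
\epsilon_5\mapsto\epsilon_6\mapsto\epsilon_7\mapsto\epsilon_8\mapsto-\epsilon_5.
\qedhere
\]
\end{proof}

Case (i) is the main theorem of \cite[\S4]{EH}. It is proved there under the
further hypothesis that $\ker(\xi^{h/2}+1)/\im(\xi^{h/2}+1)$, computed in
$L/2$, has dimension $d_\Psi>1$. That hypothesis excludes type $A$, and we
have not needed it. Case (ii) for $A_n$ with $n$ odd, together with case
(iii), is the other theorem of that section. Case (iv) improves the factor $2$
obtained there for $E_8$ to a factor $8$.

\section{Hyperbolic manifolds}\label{sec:manifolds}

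A discrete torsion free group of isometries of hyperbolic space acts freely,
and covolume is multiplicative in the index. So Theorems~\ref{thm:normal} and
\ref{thm:extended} immediately give the following.

\begin{theorem}\label{thm:manifolds}
Suppose that the group $W(\Gamma)$ of $(\dagger)$ is the reflection group of a
Coxeter polytope of finite volume in $\Hyp^N$. Then $Y=\Hyp^N/\ker\wvphi$ is a
hyperbolic manifold with
\[
\vol Y=2^{mn+\ell}\prod_{j=1}^n(m_j+1)\,\covol W(\Gamma).
\]
For $p$ and $\zeta$ as in Theorem~\ref{thm:extended}, the manifold $Y$ is a
Galois cover, with group $\Z/2^p$, of the hyperbolic manifold
$\widehat Y=\Hyp^N/\wvphi^{-1}\langle\zeta\rangle$, and
$\vol\widehat Y=2^{-p}\vol Y$.
\end{theorem}

To apply this we must recognize admissible pairs. No tables are needed for
that either.

\begin{proposition}\label{prop:admissible}
The pair $(\Psi,s)$ is admissible if and only if $x_s$ is short and $c_s$ is
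odd.
\end{proposition}

\begin{proof}
Necessity was seen in the proof of Lemma~\ref{lem:orbit}. Conversely, let
$c_s$ be odd and let $a_1,\ldots,a_k$ be an $A$-path from $s$ with $k$ odd.
The functional $v\mapsto\sum_{j\text{ odd}}\langle x_{a_j},v\rangle$ takes the
value $\pm2$ on each of $x_{a_1},\ldots,x_{a_k}$, and the value $c_s$ on
$u_s$. So $\ov u_s$ is not in the span of the $\ov x_{a_j}$, and the path is
independent by (\ref{eq:path}).
\end{proof}

Since $u_s$ is $c_s$ times a fundamental weight, $c_s$ is the order of that
weight modulo $L$. The index of $L$ in the weight lattice is $5$, $3$ and $1$
for $A_4$, $E_6$ and $E_8$, so every node of these symbols is admissible.

We end with the examples of \cite[\S5]{EH}. For $N=4,6,8$, the reflection
group of the odd unimodular lattice of signature $(N,1)$ has as fundamental
region a simplex of finite volume in $\Hyp^N$. Its symbol is $(\dagger)$ with
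$m=1$ and $\Psi=A_4,E_6,E_8$ respectively \cite{Vinberg}, and its covolume is
computed in \cite{RT97}. Take $\ell=1$. Using $Y$ when $N=4$, and $\widehat Y$
from Corollary~\ref{cor:cases}(iii) and (iv) when $N=6$ and $8$, we get the
manifolds below. The Euler characteristics $\chi$ come from the Gauss--Bonnet
formula.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccc}
\hline
N&\Psi&\covol W(\Gamma)&\text{index}&\text{volume}&\chi\\
\hline
4&A_4&\pi^2/1440&2^5\cdot120&8\pi^2/3&2\\
6&E_6&\pi^3/777600&2^4\cdot51840&16\pi^3/15&-2\\
8&E_8&17\pi^4/9144576000&2^6\cdot696729600&8704\pi^4/105&544\\
\hline
\end{array}
\]
The first two rows agree with \cite{EH}. In dimension $8$ that paper uses
case (i) of the corollary, where $p=1$ and $\chi=2176$, so the last manifold
has a quarter of the volume obtained there.

\end{document}
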